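# Private Reinforcement Learning: Square-Root Regret with Linear Function Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study episodic reinforcement learning in which each episode belongs to a different user whose trajectory must remain private. Under $\varepsilon$-*local* differential privacy, the known regret bounds for linear mixture MDPs grow as $T^{3/4}$, while the lower bound is of order $\sqrt T/\varepsilon$. For linear MDPs, to our knowledge, no $\sqrt T$ bound was available. We show that, with i.i.d. initial states, $\sqrt T/\varepsilon$ is the optimal rate in both models, up to logarithms and polynomial factors in the dimension $d$ and the horizon $H$. For linear MDPs, our algorithm runs in polynomial time, receives *one bit* per user, and has regret $\tilde O(H^4d^{3/2}\sqrt T/\varepsilon)$. When the agent is trusted, the cost of privacy becomes an additive term that is polylogarithmic in $T$. All our upper bounds come from one (meta) algorithm, which explores by running multiplicative weights at every state on upper confidence bounds.

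## 1 Introduction

Treatment planning, tutoring and recommendation all require a sequence of decisions for one person at a time. Such tasks are commonly modeled as episodic Markov decision processes (MDPs), with linear function approximation to handle large state spaces [3, 12]. The states and rewards are often sensitive, which motivates learning under differential privacy. In the *local* model, even the learning agent is not trusted and sees only a randomized message from each user.

Optimistic least-squares methods fit this model poorly, for two reasons. First, the noise added to their Gram matrix after $T$ users has size about $\sqrt T$, and the resulting confidence bounds give $T^{3/4}$ regret. Second, in linear MDPs they repeatedly regress new value functions on old transitions, and a locally private agent never has those transitions. We address both difficulties by reducing reinforcement learning to a few regression problems, each solved on fresh users who follow one fixed policy.

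**Related work.** Private regret minimization in tabular MDPs was introduced in [24] for a trusted agent and in [10] for the local model; see [19] for sharper bounds. For linear mixture MDPs, [16, 17] obtain local regret of order $T^{3/4}/\sqrt\varepsilon$, and [16] proves a lower bound of order $\sqrt T/\varepsilon$. The obstacles to local privacy in linear MDPs are discussed in [17]. With a trusted agent, the bounds of [17, 18, 21, 27] all contain a privacy term that grows at least as $\sqrt T$. Recent papers also study private contextual bandits [1, 20] and private linear MDPs with adversarial rewards [11]. These are different problems, and we do not compare rates with them.

The closest work concerns linear contextual bandits, that is, $H=1$. There, the local rate $T^{3/4}$ of [26] was improved to $\sqrt T$ for i.i.d. contexts by [15] and, with polynomial dependence on $d$, by Chen and Rakhlin [4]. Our regression routine is a variant of their re-weighted regression, with recursive preconditioning in the spirit of [13], and we claim no novelty for that idea. What it leaves open is exploration. A bandit learner can try any action in the current context, whereas in an MDP it must first learn to reach the states where it is uncertain.

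For this we use the central idea of Sessa, Bogunovic, Krause and Kamgarpour [22]. In their contextual games, upper confidence bounds stand in for full-information feedback, and one list of such bounds defines a multiplicative-weights learner at *every* context, observed or not. This suits privacy, since the agent can update its behavior at states it never sees. We treat states as contexts and take as the gain the *logarithm* of an optimistic estimate of future uncertainty. The update has the form of reward-weighted policy updates [6] and of the multiplicative algorithm for optimal design [23], whose telescoping analysis appears in [5]. Rewarding uncertainty [25] and eliminating actions [9] are standard. The step we believe to be new is that, by Hölder's inequality, the guarantees of the per-state learners compose through unknown transitions.

**Contributions.**

- We reduce regret minimization in MDPs with $K$ actions to on-policy regression with confidence bounds. Only $\lceil H\ln K\rceil$ exploration policies are needed per phase.
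- We obtain $\mathrm{poly}(d,H)\sqrt T/\varepsilon$ regret under pure local privacy, for both linear and linear mixture MDPs. The dependence on $T$ and $\varepsilon$ is optimal up to logarithms.
- With a trusted agent, we make the privacy term polylogarithmic in $T$. In tabular MDPs, we reduce its dependence on the number of states from quadratic to linear.

## 2 Problem Setup

We consider an MDP with a finite or countable state space $\mathcal S$, a set $\mathcal A$ of $K\ge2$ actions, and horizon $H$. Write $z=(s,a)\in\mathcal Z=\mathcal S\times\mathcal A$. Step $h$ has transition law $P_h$ and a reward $R_h\in[0,1]$ with mean $r_h(z)$. We set $P_hf(z)=\sum_{s'}P_h(s'|z)f(s')$. In each episode $t=1,\dots,T$:

- The agent publishes a randomized Markov policy $\pi^t$.
- A new user arrives with initial state $s_1\sim\zeta$, drawn independently from an unknown distribution, and follows $\pi^t$.
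- The agent receives feedback, as specified below.

Let $V_h^\pi$ be the value of policy $\pi$, and let $V_h^\star,Q_h^\star$ be the optimal value functions. The regret is
$$
R(T)=\sum_{t=1}^T\mathbb E_{s\sim\zeta}\big[V_1^\star(s)-V_1^{\pi^t}(s)\big].
$$

**Regularity assumptions.** We treat the two standard linear models. In both, the features and a bound $B\ge1$ are known. Our guarantees depend only logarithmically on $B$.

- *Linear MDP* [12]. There is a map $\phi:\mathcal Z\to\mathbb R^d$ with $\|\phi\|\le1$. The function $r_h$, and the function $P_hf$ for every $f:\mathcal S\to[0,1]$, each have the form $\phi(\cdot)^\top\theta$ with $\|\theta\|\le B$.
- *Linear mixture MDP* [3]. Rewards are known, and $P_h(s'|z)=\psi(s'|z)^\top\theta_h$ with $\theta_h\in\mathbb R^d$ and $\|\theta_h\|\le B$. For every $f:\mathcal S\to[0,1]$, the vector $\psi_f(z)=\sum_{s'}\psi(s'|z)f(s')$ has norm at most $1$.

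**Feedback model.** Fix $\varepsilon\in(0,1)$. In the *local* model, the agent publishes a randomized map along with $\pi^t$, and the user returns only its output on her trajectory. The protocol is *$\varepsilon$-locally private* if, for any two trajectories, the probabilities of any set of outputs differ by a factor of at most $e^\varepsilon$.

In the *central* model, the agent sees the trajectories. A user is identified with the states and rewards she would return for every action sequence. Everything the agent publishes must be $(\varepsilon,\delta)$-differentially private with respect to replacing one user. Since actions are drawn from the published policies, this implies joint differential privacy as defined in [24].

## 3 Algorithms and Guarantees

We first describe an algorithm that interacts with the MDP only through a regression routine. We then implement that routine privately. All proofs are in the Supplementary Material.

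**Regression with confidence.** The routine must be valid at every state-action pair, but it needs to be precise only where its own policy goes.

**Definition 1.** A regression routine has *mean width* $\eta$ if, for a policy $\pi$ and a step $h$, it supports the following calls while executing only $\pi$.

- $\mathrm{Calibrate}(\pi,h)$ returns $w:\mathcal Z\to(0,1]$ with $\mathbb E_\pi[w(s_h,a_h)]\le\eta$.
- Afterwards, for $\lambda\in[0,1]$ and $f:\mathcal S\to[0,1-\lambda]$, the call $\mathrm{Fit}(\lambda,f)$ returns $g:\mathcal Z\to[0,1]$ with $|g-\lambda r_h-P_hf|\le w$ everywhere.

Algorithm 1 runs in phases. The batch size $n$ controls how many users the routine consumes. We write $\mathrm{Fit}_{j,h}$ for a fit that follows $\mathrm{Calibrate}(\pi_j,h)$.

---

**Algorithm 1: The MW-Explore (meta) algorithm**

Set $M=\lceil H\ln K\rceil$, $\kappa=K^{1/M}$, and $\mathcal A_h(s)=\mathcal A$. For $n=1,2,4,\dots$, until $T$ episodes have been played:

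1. **Explore.** Let $\pi_{1,h}(\cdot|s)$ be uniform on $\mathcal A_h(s)$. For $j=1,\dots,M$, set $U_{j,H+1}=0$ and compute, for $h=H,\dots,1$,
$$
w_{j,h}=\mathrm{Calibrate}(\pi_j,h),\qquad \mathrm{ucb}_{j,h}=\min\{1,\ \mathrm{Fit}_{j,h}(0,U_{j,h+1})+2w_{j,h}\},
$$
$$
U_{j,h}(s)=\sum_a\pi_{j,h}(a|s)\,\mathrm{ucb}_{j,h}(s,a),\qquad
\pi_{j+1,h}(a|s)=\pi_{j,h}(a|s)\,\frac{\mathrm{ucb}_{j,h}(s,a)}{U_{j,h}(s)}.\tag{1}
$$
2. **Certify.** Set $C_{H+1}=0$ and
$$
C_h(s)=\min\Big\{1,\ 2\kappa^{H-h+1}\prod_{j=1}^MU_{j,h}(s)^{1/M}\Big\}.
$$
3. **Plan.** Set $\hat V_{H+1}=0$. For $h=H,\dots,1$, obtain $g_j=\mathrm{Fit}_{j,h}(1/H,\hat V_{h+1}/H)$ for every $j$. With $j(z)\in\arg\min_jw_{j,h}(z)$, let
$$
\hat Q_h(z)=\min\{H-h+1,\ Hg_{j(z)}(z)\},\qquad\hat V_h(s)=\max_{a\in\mathcal A_h(s)}\hat Q_h(s,a).
$$
4. **Eliminate.** Remove from $\mathcal A_h(s)$ every action $a$ with $\hat Q_h(s,a)<\hat V_h(s)-2HC_h(s)$.

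---

The function $U_{j,h}$ optimistically estimates the uncertainty that $\pi_j$ will meet from step $h$ on. Its mean at the initial state is small, because $\pi_j$ is the policy that collected the data. Rule (1) is exponential weights with gains $\ln\mathrm{ucb}_{j,h}$ and unit learning rate. We prove that the geometric mean $C_h$ bounds the uncertainty met by *every* surviving policy, including those never executed.

**Theorem 2.** *Suppose a phase with batch size $n$ takes $Ln$ episodes, with $L\ge2$. Suppose also that all calls in the completed phases satisfy Definition 1 with $\eta\le c_1/\sqrt n+c_2/n$. Then*
$$
R(T)\le H\sqrt{LT}+66H^3\big(7c_1\sqrt{LT}+2c_2L\log_2T\big).
$$

The theorem needs only the *mean* of the widths. This matters under local privacy, where the mean width can decay as $n^{-1/2}$ even though its second moment need not decay as $n^{-1}$.

### 3.1 Regression from noisy averages

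Our routine uses only statistical queries, the usual interface to local privacy [14]. A *query* is a statistic $q$ of one user's data. Its values are either vectors in the unit ball of $\mathbb R^d$ or symmetric $d\times d$ matrices of Frobenius norm at most $1$. An answer is *$\tau$-accurate* if it is within $\tau$ of $\mathbb Eq$, in Euclidean norm for vectors and operator norm for matrices. Matrix answers are symmetrized.

Let $(x,y)$ be a random pair with $\|x\|\le1$, $y\in[0,1]$, and $\mathbb E[y|x]=x^\top\theta^\star$, where $\|\theta^\star\|\le B$. Write $\|x\|_W=\sqrt{x^\top Wx}$, and let $(A)_+$ be the positive semidefinite part of $A$.

---

**Strategy 2: Re-weighted regression**

Set $J=\lceil\log_2(10BT)\rceil$ and $W_0=(10B)^{-2}I$.

*Calibration.* For $k=0,\dots,J-1$, let $u_k(x)=\|x\|_{W_k^{-1}}$ and $\alpha_k=1/(u_k(1+u_k))$, with $\alpha_k(0)=0$. Query $\alpha_k(x)W_k^{-1/2}xx^\top W_k^{-1/2}$, receive $A_k$, and set
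$$
W_{k+1}=W_k+\tfrac1{4J\tau}W_k^{1/2}(A_k+\tau I)_+W_k^{1/2}.
$$
Return $W=W_J$.

*Fitting.* Let $\theta_0=0$. For $i=0,\dots,3J-1$, let $\rho_i=\max\{1,(3/4)^i/\tau\}$. Query the projection onto the unit ball of
$$
q_i=\frac{\sum_{k<J}\alpha_k(x)}{J\rho_i}\,(y-x^\top\theta_i)\,W^{-1/2}x.
$$
Receive $v_i$, and set $\theta_{i+1}=\theta_i+\frac{\rho_i}{4\tau}W^{-1/2}v_i-W^{-1}W_0\theta_i$. Return $\hat\theta=\theta_{3J}$.

---

**Proposition 3.** *If $\tau\in[1/T,1]$ and all answers are $\tau$-accurate, then*
$$
\mathbb E\min\{1,\|x\|_{W^{-1}}\}\le33Jd\tau\qquad\text{and}\qquad\|\hat\theta-\theta^\star\|_W\le1.
$$

Calibration does not involve $y$, so the same $W$ serves for several fits. We apply Strategy 2 as follows.

*Linear MDPs.* Use $x=\phi(s_h,a_h)$ and $y=\lambda R_h+f(s_{h+1})$. Return $w=\min\{1,\|\phi\|_{W^{-1}}\}$, and return $g=\phi^\top\hat\theta$ clipped to $[0,1]$.

*Linear mixture MDPs.* For each $z$, fix functions $f_{z,1},\dots,f_{z,d}:\mathcal S\to[0,1]$ such that every $\psi_f(z)$ is a combination of the vectors $x_i(z)=\psi_{f_{z,i}}(z)$ with coefficients in $[-2,2]$. This is an approximate barycentric spanner [2]. At $z=(s_h,a_h)$, draw $i$ uniformly and use $x=x_i(z)$ and $y=f_{z,i}(s_{h+1})$. Return $w=\min\{1,2\sum_i\|x_i\|_{W^{-1}}\}$, and return $g=\lambda r_h+\psi_f^\top\hat\theta$ clipped to $[0,1]$.

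If $\tau>1$, we return $w\equiv1$ in both cases. Each query is answered with $n$ fresh users, so a phase takes $Ln$ episodes with $L=7JMH$. Below, $\xi\in(0,1)$ is the failure probability and $\iota=\ln(eT/\xi)$.

### 3.2 Local privacy

To answer a query, we use a one-bit form of the half-space mechanism of [7]. Let $\gamma=\tanh(\varepsilon/2)$. The agent sends each user an independent standard Gaussian $G$ of the same shape as $q$. The user evaluates $q$ on her data and returns $b\in\{-1,1\}$ with
$$
\Pr(b=1)=\tfrac12\big(1+\gamma\|q\|\operatorname{sign}\langle G,q\rangle\big),\tag{2}
$$
where matrices carry the Frobenius inner product. The answer is the batch average of $\gamma^{-1}\sqrt{\pi/2}\;bG$. We set
$$
\tau=\frac{30}{\varepsilon}\sqrt{\frac{d+\iota}{n}}.\tag{3}
$$

**Theorem 4.** *Algorithm 1 with Strategy 2 and mechanism (2) is $\varepsilon$-locally private. In a linear MDP, with probability at least $1-\xi$,*
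$$
R(T)=O\Big(\frac{H^4J^{3/2}\,d\sqrt{(d+\iota)\,T\ln K}}{\varepsilon}\Big).
$$
*In a linear mixture MDP, the same bound holds with one more factor of $d$.*

The two rates are $\tilde O(H^4d^{3/2}\sqrt T/\varepsilon)$ and $\tilde O(H^4d^{5/2}\sqrt T/\varepsilon)$. No coverage or minimum-eigenvalue condition is needed.

In a linear MDP, every function in Algorithm 1 is determined by the stored matrices $W$ and vectors $\hat\theta$. A user can evaluate it at her own state in time polynomial in $d$, $H$, $K$ and $J$. We make no efficiency claim for mixture MDPs, where computing $\psi_f$ involves a sum over states.

### 3.3 Central privacy

A trusted agent computes the batch average of $q$ and adds independent Gaussian noise of standard deviation $\sigma=2\sqrt{2\ln(1.25/\delta)}/(\varepsilon n)$ to each entry. We set
$$
\tau=3\sqrt{\frac\iota n}+\frac{16\sqrt{(d+\iota)\ln(1.25/\delta)}}{\varepsilon n}.\tag{4}
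$$

**Theorem 5.** *For $\delta\in(0,1)$, this version is $(\varepsilon,\delta)$-private. In a linear MDP, with probability at least $1-\xi$,*
$$
R(T)=O\Big(H^4J^{3/2}d\sqrt{\iota\,T\ln K}+\frac{H^5J^3d\ln K\sqrt{(d+\iota)\ln(1.25/\delta)}}{\varepsilon}\Big).
$$
*In a linear mixture MDP, the same bound holds with one more factor of $d$.*

Unlike in [17, 18, 21, 27], the term that depends on $\varepsilon$ is polylogarithmic in $T$. The price is a higher power of $H$ in the leading term.

## 4 Optimality of the Guarantees

### 4.1 The local rate

Lower bounds of order $\sqrt T/\varepsilon$ are known [10, 16]. For completeness, we give one instance that lies in both of our models. The argument is a standard application of [7].

**Proposition 6.** *Let $d\ge4$, $H=K=2$ and $B=2\sqrt d$. In either model, every $\varepsilon$-locally private algorithm has, on some instance,*
$$
\mathbb E R(T)\ge\min\Big\{\frac T8,\ \frac{(d-3)\sqrt T}{40\,\varepsilon}\Big\}.
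$$

Theorem 4 is therefore optimal in $T$ and $\varepsilon$, up to logarithms. For a fixed horizon, the remaining gap is $\sqrt d$ for linear MDPs and $d^{3/2}$ for mixture MDPs.

### 4.2 The central cost in tabular MDPs

With $S$ states, the privacy term in [19] is of order $S^2KH^3/\varepsilon$, while the lower bound in [24] is linear in $SK/\varepsilon$. Running Algorithm 1 with private counts removes the extra factor of $S$, at the cost of larger powers of $H$.

**Proposition 7.** *For tabular MDPs, there is an $(\varepsilon,0)$-private algorithm in the central model whose regret, with probability at least $1-\xi$, is*
$$
\tilde O\big(H^4\sqrt{SKT}+H^5SK/\varepsilon\big).
$$

## 5 Conclusions

We have shown that local privacy is compatible with $\sqrt T$ regret in linear and linear mixture MDPs, and that central privacy costs only an additive polylogarithmic term. Both results rest on a reduction to on-policy regression, obtained by running multiplicative weights at each state. We have not determined the optimal powers of $d$ and $H$. Our analysis also requires i.i.d. initial states, and it does not cover adversarially chosen ones.

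## Broader Impact

These results show that an agent can learn at the optimal rate in $T$ without collecting any user's trajectory. They are theoretical, and we report no experiments. The constants are large, and a bound on average regret does not protect an individual user from an exploratory action.

# Supplementary Material

## A Supplementary Material for Section 3

We begin with two lemmas. The first analyzes the exploration step, and the second analyzes the private answers.

**Lemma 8.** *Consider a phase in which all calls satisfy Definition 1, and let $\underline w_h=\min_jw_{j,h}$. For all $h$, $s$ and $a\in\mathcal A_h(s)$,*
$$
C_h(s)\ge\min\{1,\ \underline w_h(s,a)+P_hC_{h+1}(s,a)\}.\tag{5}
$$
*Moreover, $\mathbb E_{s\sim\zeta}C_1(s)\le6eH\eta$.*

*Proof.* All $U_{j,h}$ take values in $[0,1]$, and $\mathrm{ucb}_{j,h}>0$, so (1) is well defined. Definition 1 gives
$$
\min\{1,\ w_{j,h}+P_hU_{j,h+1}\}\le\mathrm{ucb}_{j,h}\le3w_{j,h}+P_hU_{j,h+1}.\tag{6}
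$$
Let $\bar U_h=\prod_jU_{j,h}^{1/M}$. Fix $h$, $s$ and $a\in\mathcal A_h(s)$. Put $v=\underline w_h(s,a)$ and $p=P_h\bar U_{h+1}(s,a)$.

*Multiplicative weights.* Telescoping (1) gives
$$
1\ge\pi_{M+1,h}(a|s)\ge\frac1K\prod_j\frac{\mathrm{ucb}_{j,h}(s,a)}{U_{j,h}(s)}.
$$
Hence $\prod_j\mathrm{ucb}_{j,h}(s,a)^{1/M}\le\kappa\bar U_h(s)$.

*Hölder's inequality.* Draw $s'\sim P_h(\cdot|s,a)$ and an independent coin with heads probability $v$. For every $j$, let $X_j=1$ on heads and $X_j=U_{j,h+1}(s')$ on tails. For $y\in[0,1]$, we have $v+(1-v)y\le\min\{1,v+y\}$. So (6) implies $\mathbb EX_j\le\mathrm{ucb}_{j,h}(s,a)$, and
$$
\kappa\bar U_h(s)\ge\prod_j(\mathbb EX_j)^{1/M}\ge\mathbb E\prod_jX_j^{1/M}=p+v(1-p).
$$

If $p\ge1/2$, then $2\kappa\bar U_h(s)\ge1$, so $C_h(s)=1$. Otherwise, $2\kappa\bar U_h(s)\ge v+2p$. Multiplying by $\kappa^{H-h}\ge1$ gives
$$
2\kappa^{H-h+1}\bar U_h(s)\ge v+2\kappa^{H-h}p\ge v+P_hC_{h+1}(s,a).
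$$
This proves (5).

For the last claim, unroll the right inequality of (6) along $\pi_j$:
$$
\mathbb E_\zeta U_{j,1}\le3\sum_h\mathbb E_{\pi_j}w_{j,h}(s_h,a_h)\le3H\eta.
$$
Since $\kappa^H\le e$, the AM–GM inequality gives $C_1\le\frac{2e}M\sum_jU_{j,1}$. Taking expectations finishes the proof. ∎

**Lemma 9.** *Fix a query and a policy. With $n$ fresh users, the local answer is $\tau$-accurate for the value (3) with probability at least $1-e^{-\iota}$. The same holds for the central answer and the value (4).*

*Proof.* Take a $1/4$-net of the unit sphere of $\mathbb R^d$ with at most $9^d$ points $\nu$. The norm of a vector is at most twice its largest absolute inner product with a net point. The operator norm of a symmetric matrix is at most twice its largest absolute inner product with a matrix $\nu\nu^\top$. Let $E$ denote any of these unit-norm test vectors or matrices.

*Local model.* Put $c=\gamma^{-1}\sqrt{\pi/2}$. Since $\gamma\ge0.46\varepsilon$, we have $c^2\le7.5/\varepsilon^2$. For fixed $q\ne0$,
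$$
\mathbb E[G\operatorname{sign}\langle G,q\rangle]=\sqrt{2/\pi}\;q/\|q\|.
$$
Hence $\mathbb E[c\,bG\mid q]=q$, which also holds when $q=0$.

Let $X=c\,b\langle G,E\rangle$. Multiplying $X$ by an independent random sign gives an $N(0,c^2)$ variable. By symmetrization, $\mathbb Ee^{t(X-\mathbb EX)}\le e^{2t^2c^2}$ for all real $t$. The Chernoff bound and a union bound over the net give a failure probability of at most
$$
2\cdot9^d\exp\big(-n\tau^2/(32c^2)\big)\le e^{-\iota}.
$$

*Central model.* The Euclidean or Frobenius distance from the batch average to $\mathbb Eq$ has mean at most $1/\sqrt n$. One user changes it by at most $2/n$. By McDiarmid's inequality, it exceeds $3\sqrt{\iota/n}$ with probability at most $e^{-2\iota}\le e^{-\iota}/2$.

By the net argument, the added noise has norm above $t$ with probability at most $2\cdot9^de^{-t^2/(8\sigma^2)}$. When $t$ is the second term of (4), this is at most $e^{-\iota}/2$. ∎

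### A.1 Proof of Theorem 2

Consider a completed phase, and assume that each $\mathcal A_h(s)$ contains an optimal action at its start. This holds in the first phase.

We claim that
$$
|\hat Q_h(s,a)-Q_h^\star(s,a)|\le HC_h(s)\quad\text{for all }a\in\mathcal A_h(s).\tag{7}
$$
Taking maxima over $\mathcal A_h(s)$ in (7) gives $|\hat V_h-V_h^\star|\le HC_h$. We prove both statements by backward induction, starting from $\hat V_{H+1}=V^\star_{H+1}=0$.

The fits in the planning step are admissible because $0\le\hat V_{h+1}\le H-1$. They satisfy
$$
|Hg_{j(z)}(z)-r_h(z)-P_h\hat V_{h+1}(z)|\le H\underline w_h(z).
$$
Truncation at $H-h+1$ cannot increase the distance to $Q_h^\star$, and both $\hat Q_h$ and $Q_h^\star$ lie in $[0,H]$. Therefore
$$
|\hat Q_h-Q_h^\star|\le H\min\{1,\ \underline w_h+P_hC_{h+1}\},
$$
and (5) gives (7).

By (7), an optimal action in $\mathcal A_h(s)$ survives the elimination step. So the initial assumption holds in the next phase as well. Also by (7), every surviving action satisfies
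$$
V_h^\star(s)-Q_h^\star(s,a)\le4HC_h(s).
$$

Let $\pi$ be any policy supported on the surviving actions. Since $C_{h+1}\le1$, inequality (5) gives $C_h(s)\ge P_hC_{h+1}(s,a)$ for these actions. Hence $\mathbb E_\pi C_h(s_h)\le\mathbb E_\zeta C_1$ for every $h$. The performance difference identity and Lemma 8 then yield
$$
\mathbb E_\zeta[V_1^\star-V_1^\pi]=\sum_h\mathbb E_\pi\big[V_h^\star(s_h)-Q_h^\star(s_h,a_h)\big]\le24eH^3\eta\le66H^3\eta.
$$
This bound applies to every policy executed in the next phase.

Index the phases by $m$, with $n=2^m$. Phase $0$ costs at most $H\min\{L,T\}\le H\sqrt{LT}$. If a phase $m\ge1$ starts, then $2^m\le2T/L\le T$. Its cost is at most
$$
66H^3L\,2^m\big(c_12^{-(m-1)/2}+c_22^{-(m-1)}\big).
$$
Summing over these phases proves the theorem. ∎

### A.2 Proof of Proposition 3

Define
$$
\Sigma_k=\frac{\mathbb E[\alpha_k(x)xx^\top]}{4J\tau},\qquad\Gamma=W_0+\sum_{k<J}\Sigma_k.
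$$
The $k$th calibration query has Frobenius norm $u_k/(1+u_k)\le1$. By accuracy, $A_k+\tau I$ lies between the mean of the query and that mean plus $2\tau I$. Therefore
$$
W_k+\Sigma_k\preceq W_{k+1}\preceq\big(1+\tfrac1{2J}\big)W_k+\Sigma_k.
$$
Unrolling gives
$$
\Gamma\preceq W\preceq\sqrt e\,\Gamma.\tag{8}
$$
Also, with $u_J(x)=\|x\|_{W^{-1}}$, we have $10B\ge u_0\ge u_1\ge\dots\ge u_J$.

*Mean width.* Since $\Sigma_k\preceq W_{k+1}$,
$$
\mathbb E[\alpha_ku_{k+1}^2]=4J\tau\operatorname{tr}(W_{k+1}^{-1}\Sigma_k)\le4J\tau d.
$$
If $u_J(x)\ge\tau$, then $u_J/u_0\ge2^{-J}$. For such $x$, the AM–GM inequality gives
$$
\frac1J\sum_{k<J}\alpha_ku_{k+1}^2
=\frac1J\sum_{k<J}\frac{u_k}{1+u_k}\cdot\frac{u_{k+1}^2}{u_k^2}
\ge\frac{u_J}{1+u_J}\Big(\frac{u_J}{u_0}\Big)^{2/J}
\ge\frac{\min\{1,u_J\}}8.
$$
Hence $\mathbb E\min\{1,u_J\}\le\tau+32Jd\tau\le33Jd\tau$.

*Estimation error.* Let $D_i=\|\theta^\star-\theta_i\|_W$. We show by induction that $D_i\le\rho_i$.

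Almost surely, $x^\top\theta^\star\in[0,1]$. So $(x^\top\theta^\star)^2\le x^\top\theta^\star\le u_k\|\theta^\star\|_{W_k}\le u_kD_0$. Using (8) and $\alpha_ku_k\le1$, we obtain
$$
D_0^2\le\sqrt e\Big(\frac1{100}+\frac{D_0}{4\tau}\Big).
$$
If $D_0>1/\tau\ge1$, the right side is less than $D_0^2/2$, which is a contradiction. Thus $D_0\le1/\tau=\rho_0$.

Now suppose $D_i\le\rho_i$. Then $|y-x^\top\theta_i|\le1+u_J\rho_i\le\rho_i(1+u_J)$. For $x\ne0$, we also have $\sum_k\alpha_k\le J/(u_J(1+u_J))$. So $\|q_i\|\le1$ almost surely, and the projection has no effect. The mean of the query is
$$
\mathbb Eq_i=\frac{4\tau}{\rho_i}W^{-1/2}(\Gamma-W_0)(\theta^\star-\theta_i).
$$
Substituting this into the update gives
$$
W^{1/2}(\theta^\star-\theta_{i+1})
=\big(I-W^{-1/2}\Gamma W^{-1/2}\big)W^{1/2}(\theta^\star-\theta_i)
+W^{-1/2}W_0\theta^\star-\frac{\rho_i}{4\tau}(v_i-\mathbb Eq_i).
$$
By (8), the first term has norm at most $(1-e^{-1/2})\rho_i\le0.4\rho_i$. The second has norm at most $\|\theta^\star\|_{W_0}\le0.1$. The third has norm at most $\rho_i/4$. Hence $D_{i+1}\le\frac34\rho_i\le\rho_{i+1}$.

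Finally, $(3/4)^{3J}\le2^{-J}\le\tau$, so $\rho_{3J}=1$. ∎

### A.3 Proof of Theorems 4 and 5

*Privacy.* Each user takes part in one query. Every query is bounded by construction, even if the model assumptions fail or earlier answers are inaccurate.

In the local model, both outcomes of (2) have probability in $[\frac{1-\gamma}2,\frac{1+\gamma}2]$. The ratio of the endpoints is $e^\varepsilon$.

In the central model, replace one user. The answers before her batch have the same distribution as before. Condition on those answers and on the data of the other users in her batch. The batch average then changes by at most $2/n$ in Euclidean norm.

For $\varepsilon<1$, the Gaussian mechanism with standard deviation $\sqrt{2\ln(1.25/\delta)}/\varepsilon$ times the sensitivity is $(\varepsilon,\delta)$-private [8, Theorem A.1]. All later publications depend on her only through this answer.

*Accuracy.* There are at most $T$ queries, and each is fixed before its users arrive. By Lemma 9 and a union bound, all answers are accurate with probability at least $1-\xi$. We work on this event. In every phase, $\tau\ge n^{-1/2}\ge1/T$. If $\tau>1$, then $w\equiv1$ satisfies Definition 1 with the values of $\eta$ given below. So assume $\tau\le1$.

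In a linear MDP, $\lambda r_h+P_hf$ is a convex combination of two linear functions with parameters of norm at most $B$. Proposition 3 therefore applies. By Cauchy–Schwarz,
$$
|\phi(z)^\top(\hat\theta-\theta^\star)|\le\|\phi(z)\|_{W^{-1}}\quad\text{for every }z.
$$
After clipping, the error is also at most $1$. Since $P_h1=1$, no feature vector is zero, so $w>0$. Definition 1 holds with $\eta=33Jd\tau$.

In a mixture MDP, the spanner exists by the following construction. Choose a basis of the span of $\{\psi_f(z)\}_f$, from that set, whose absolute determinant is at least half the supremum. Cramer's rule bounds all coefficients by $2$. If the span has dimension below $d$, pad with $f=0$.

The resulting pair $(x,y)$ satisfies $\mathbb E[y|x]=x^\top\theta_h$, so Proposition 3 applies. For every $f$ and $z$,
$$
|\psi_f(z)^\top(\hat\theta-\theta_h)|\le\|\psi_f(z)\|_{W^{-1}}\le2\sum_i\|x_i(z)\|_{W^{-1}}.
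$$
Again, $P_h1=1$ implies $w>0$. Moreover, $w\le2\sum_i\min\{1,\|x_i\|_{W^{-1}}\}$, and the index $i$ is drawn uniformly. Definition 1 therefore holds with $\eta=66Jd^2\tau$.

*Regret.* For each pair $(j,h)$, a phase makes one calibration with $J$ queries and two fits with $3J$ queries each. Thus $L=7JMH=O(JH^2\ln K)$. For linear MDPs, (3) gives
$$
c_1=O\big(Jd\sqrt{d+\iota}/\varepsilon\big),\qquad c_2=0,
$$
while (4) gives
$$
c_1=O\big(Jd\sqrt\iota\big),\qquad c_2=O\big(Jd\sqrt{(d+\iota)\ln(1.25/\delta)}/\varepsilon\big).
$$
For mixture MDPs, both constants are multiplied by $2d$. Theorem 2 and $\log_2T\le J$ complete the proofs. ∎

## B Supplementary Material for Section 4

### B.1 Proof of Proposition 6 (The local rate)

Let $m=d-3$ and $\Delta=\min\{1/2,\ m/(10\varepsilon\sqrt T)\}$. The states are $1,\dots,m$ and two absorbing states $\oplus,\ominus$. The initial state is uniform on $\{1,\dots,m\}$. The only reward is $1$, received in state $\oplus$ at step 2.

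Fix $\omega\in\{-1,1\}^m$. From state $i$, the first action leads to $\oplus$ with probability $1/2+\Delta\omega_i$, and the second leads there with probability $1/2$. Otherwise, the next state is $\ominus$.

This is a linear MDP. Assign one coordinate vector to each pair $(i,1)$, one shared vector to all pairs $(i,2)$, and one to each absorbing state. All parameters then have entries in $[0,1]$.

It is also a mixture MDP. Let $P^0$ be the transition law for $\Delta=0$, and put $\chi=\mathbf 1_\oplus-\mathbf 1_\ominus$. Take
$$
\psi(s'|z)=\tfrac12\Big(P^0(s'|z)e_{m+1}+\chi(s')\sum_{i\le m}\mathbf 1\{z=(i,1)\}e_i\Big),\qquad
\theta_h=2\Big(e_{m+1}+\Delta\sum_{i\le m}\omega_ie_i\Big).
$$
Then $\|\psi_f\|\le1$ and $\|\theta_h\|\le2\sqrt d$.

Under any fixed policy, flipping $\omega_i$ changes the law of the trajectory by at most $2\Delta/m$ in total variation. By [7, Theorem 1], if two inputs to an $\varepsilon$-private channel are at total variation distance $v$, the outputs have KL divergence at most $4(e^\varepsilon-1)^2v^2$. By the chain rule, the two laws of the full transcript have divergence at most
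$$
48\,T\varepsilon^2\Delta^2/m^2\le1/2.
$$
By Pinsker's inequality, their total variation distance is at most $1/2$.

Each policy $\pi^t$ is a function of the transcript, which includes the agent's randomness. So, for uniformly random $\omega$, it chooses the wrong action at state $i$ with probability at least $1/4$. A wrong action costs $\Delta$. The average regret over $\omega$ is therefore at least $\Delta T/4$. ∎

### B.2 Proof of Proposition 7 (The tabular case)

Let $\ell=\ln(3SKT/\xi)$ and $\beta=\ell/(\varepsilon n)$. For a label $y\in[0,1]$, the agent releases, for all $z$, the batch average of $y\,\mathbf 1\{(s_h,a_h)=z\}$ plus Laplace noise of scale $2/(\varepsilon n)$. The $\ell_1$ sensitivity is $2/n$. So the argument of Appendix A.3, with the Laplace mechanism [8], gives $(\varepsilon,0)$-privacy.

Let $p(z)=\Pr_\pi((s_h,a_h)=z)$. By Bernstein's inequality, the Laplace tail bound and a union bound, with probability at least $1-\xi$ every released entry has error at most
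$$
E(z)=\sqrt{2p(z)\ell/n}+3\beta\le p(z)/4+5\beta.
$$

Calibration uses $y=1$ and obtains $\hat p$. It returns $w(z)=1$ if $\hat p(z)<20\beta$. Otherwise, it returns
$$
w(z)=\min\Big\{1,\ 4\sqrt{\frac{\ell}{n\hat p(z)}}+\frac{6\beta}{\hat p(z)}\Big\}.
$$
A fit uses $y=\lambda R_h+f(s_{h+1})$. It divides the released entry by $\hat p(z)$ and clips the result to $[0,1]$. Where $\hat p(z)<20\beta$, it returns $0$.

If $\hat p(z)<20\beta$, then $p(z)\le34\beta$. Otherwise, $p(z)\le\frac53\hat p(z)$. In that case the error of the fit is at most $\min\{1,2E(z)/\hat p(z)\}\le w(z)$, and
$$
p(z)w(z)\le6\sqrt{p(z)\ell/n}+10\beta.
$$
Summing over $z$ and using Cauchy–Schwarz, Definition 1 holds with
$$
\eta=6\sqrt{SK\ell/n}+34SK\ell/(\varepsilon n).
$$
Theorem 2 with $L=3MH$ gives the claim. ∎
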